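\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\medskip\noindent\textsf{#1}}

\begin{document}

\title[The curved Bilinear Hilbert--Carleson operator]{A short proof of the boundedness of the curved Bilinear Hilbert--Carleson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of B\'enyi, Hu and Lie that
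$$
BHC(f,g)(x)=\sup_{\la\in\R}\Big|\,\mathrm{p.v.}\int_\R f(x-a_1t^{\alpha_1})\,g(x-a_2t^{\alpha_2})\,e^{i\la a_3t^{\alpha_3}}\,\frac{dt}{t}\Big|
$$
maps $L^p\times L^q$ to $L^r$ whenever $1<p,q<\infty$ and $\frac1p+\frac1q=\frac1r$. Here the $a_j$ and $\alpha_j$ are non-zero real numbers and the $\alpha_j$ are pairwise distinct.

The bilinear smoothing estimate behind the theorem is reduced to a linear $TT^*$ estimate by passing to a dual function and differencing once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The operator studied here combines three sources of difficulty:
\begin{itemize}
\item it acts on \textsf{two functions};
\item its kernel is \textsf{singular} and is carried by a curve;
\item it involves a \textsf{supremum over modulations} of that kernel.
\end{itemize}
To define it, fix $\vec a,\vec\alpha\in(\R\setminus\{0\})^3$ and put $\g_j(t)=a_jt^{\alpha_j}$. For each $j$ separately, $t^{\alpha_j}$ may mean $|t|^{\alpha_j}$ or $\operatorname{sgn}(t)|t|^{\alpha_j}$; this includes the usual integer powers. For Schwartz functions $f,g$ set
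\begin{equation}\label{def}
BHC(f,g)(x):=\sup_{\la\in\R}\Big|\,\mathrm{p.v.}\int_\R f(x-\g_1(t))\,g(x-\g_2(t))\,e^{i\la\g_3(t)}\,\frac{dt}{t}\Big|.
\end{equation}

\subsection{Statement of the result}

Our purpose is to give a simple proof of the following.

\begin{mthm}[B\'enyi--Hu--Lie \cite{BHL}]\label{main}
Suppose that $\alpha_1,\alpha_2,\alpha_3$ are pairwise distinct. If $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q$, so that $\frac12<r<\infty$, then
$$
\|BHC(f,g)\|_r\lesssim_{\vec a,\vec\alpha,p,q}\|f\|_p\|g\|_q .
$$
\end{mthm}

\begin{rem}
We quote only the textbook results listed in Section \ref{tools}. The proof has no wave packets, no sparse--uniform decompositions and no shifted square functions. It assumes no bound for the bilinear Hilbert transform or the bilinear maximal function along a curve. The same argument covers all real exponents, and both large and small scales.
\end{rem}

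\subsection{Historical background}

We group earlier work by the number of monomials involved.

\smallskip
\noindent\underline{\textbf{I) Two monomials.}}\quad
Stein and Wainger \cite{SW} bounded maximally modulated linear singular integrals, with polynomial phases lacking a linear term, by the $TT^*$ method. For phases with real exponents see Lie \cite{Lie24}. The bilinear Hilbert transform along curves and its maximal analogue were treated by Li \cite{Li13}, Lie \cite{Lie15}, Li--Xiao \cite{LX} and Gaitan--Lie \cite{GL}. These bilinear results rest on a single-scale smoothing inequality of a kind first proved by Bourgain \cite{Bou}. Other approaches to that inequality are in \cite{CDR,DR}.

\smallskip
\noindent\underline{\textbf{II) Three monomials.}}\quad
Benea, Bernicot, Lie and Vitturi \cite{BBLV} studied \eqref{def} for $\alpha_1=\alpha_2=1$ and $\alpha_3\notin\{1,2\}$. Hu and Lie \cite{HL23,HL25} bounded the curved trilinear Hilbert transform by their Rank II LGC method. The proof of Main Theorem \ref{main} in \cite{BHL}, written out for $\vec\alpha=(1,2,3)$, develops this method. It enlarges the scale on which the linearizing function is constant, and then applies either \cite[Theorem 4.3]{HL23} or a wave packet analysis that ends in a level set estimate from \cite{HL23}. We know of no other proof of the theorem.

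\smallskip
\noindent\underline{\textbf{III) Any number of monomials.}}\quad
For positive integer exponents, Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} proved a general multilinear smoothing inequality by methods of additive combinatorics. It is the input for recent bounds on curved multilinear maximal functions \cite{BK}, multilinear Hilbert transforms \cite{GLZ} and a simplex Hilbert transform \cite{DFR}. We do not use it.

\subsection{Plan of the paper; the ideas and their sources}

Section \ref{setup} splits $BHC$ into a main component, linear components and paraproducts. It also proves a linear estimate, Lemma \ref{linear}. Section \ref{single} treats the main component at one scale, Section \ref{lower} treats the other components, and Section \ref{multi} sums the main component over all scales. There are two main ideas.

\smallskip
\noindent\textsf{(A) One scale.} After rescaling, we must estimate
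$$
\int_{|t|\sim1} f(x-\g_1(t))\,g(x-\delta\g_2(t))\,e^{i\la(x)\g_3(t)}\,dt,\qquad 0<\delta\le1 .
$$
As in \cite{BHL}, the gain in the frequency need never be better than a power of $\delta$. If $g$ is a pure frequency times a slowly varying factor, the integral is a linear Stein--Wainger operator applied to $f$, with a rough amplitude. If instead $\wh g$ has little mass on every short interval, we remove $f$ by Cauchy--Schwarz in $x$. What remains is again a Stein--Wainger operator, now applied to $g(\cdot+s)\overline g$. So one linear lemma handles both situations, and we need no information about the structure of $\la(\cdot)$.

To join the two situations we replace $g$ by a dual function. This device comes from Peluse \cite{Pel} and Peluse--Prendiville \cite{PP}, and was used on the real line by Durcik and Roos \cite{DR}. The link between multiplicative differences and concentration in frequency is a variant of one in Christ--Durcik--Roos \cite{CDR}. The linear lemma follows the $TT^*$ scheme of \cite{SW}, with Euler's differential equation in place of the algebra of polynomial coefficients.

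\smallskip
\noindent\textsf{(B) All scales.} When $r\le1$, the $L^r$ norm of a sum of non-negative functions is controlled by that of the sum of their local averages. This is an analogue of Burkholder's concave function inequality \cite{Bur}. Averaging at the scale of $g$ separates $f$ from $g$, so the range $r\le 1$ follows from the Fefferman--Stein inequality with no loss in the frequency parameters.

\smallskip
Two auxiliary steps are known in substance and are included for completeness. Lemma \ref{onescale} follows \cite{LX}; see also \cite{GLZ}. Paraproducts like those in Proposition \ref{para} are estimated in \cite{Li08} and, with the same Hardy space tool as here, in \cite{GLZ}.

\section{Set-up and preliminary estimates}\label{setup}

\subsection{Notation and classical tools}\label{tools}

We call $(p,q,r)$ \emph{admissible} if it is as in Main Theorem \ref{main}. Constants, including small exponents $c>0$, may change from line to line. They depend only on $\vec a$, $\vec\alpha$, the Lebesgue exponents and fixed cut-off functions. We write $\wh f(\xi)=\int f(x)e^{-ix\xi}dx$, call the support of $\wh f$ the \emph{spectrum} of $f$, and denote by $m(D)$ the multiplier with symbol $m$. The letter $I$ ranges over finite intervals of integers.

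Fix a smooth even function $\phi$, non-increasing on $[0,\infty)$, with $\one_{[-1,1]}\le\phi\le\one_{[-2,2]}$. Put
$$
\chi(t)=\phi(t)-\phi(2t),\qquad \rho(t)=\frac{\chi(t)}t,\qquad d\nu_\la(t)=e^{i\la\g_3(t)}\rho(t)\,dt,
$$
and let $P_s=\phi(sD)$ and $Q_s=\chi(sD)$. The function $\rho$ is odd and supported in $J:=\{\frac12\le|t|\le2\}$, where $|\g_j'|\sim1$. Let $A_sf(x)$ be the average of $f$ over $[x-s,x+s]$, and let $Mf=\sup_sA_s|f|$. Then
\begin{equation}\label{triv}
|P_sf|\lesssim Mf,\qquad \int_J|f(x-s\g_j(t))|\,dt\lesssim A_{Cs}|f|(x)\le Mf(x).
\end{equation}

Besides the Hardy--Littlewood and Marcinkiewicz theorems, we use three classical facts. In them $\tau_k=\tau2^{k\alpha}$ with $\alpha\ne0$, and the constants do not depend on $\tau>0$.

\smallskip
\noindent\textbf{(T1)} \emph{The Fefferman--Stein and Littlewood--Paley inequalities} \cite{G1}. For $1<p<\infty$ and $\theta$ in a bounded subset of $C_c^\infty(\R\setminus\{0\})$,
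$$
\|(Mf_k)\|_{L^p(\ell^2)}\lesssim\|(f_k)\|_{L^p(\ell^2)},\qquad \|(\theta(\tau_kD)f)\|_{L^p(\ell^2)}\lesssim\|f\|_p .
$$

\noindent\textbf{(T2)} \emph{The Littlewood--Paley theorem for Hardy spaces} \cite[Section 2.2]{G2}. Let $u=\sum u_k$ be a finite sum of Schwartz functions, where $u_k$ has spectrum in $\{C^{-1}\le\tau_k|\xi|\le C\}$. Then $\|\sup_s|P_su|\|_r\lesssim\|(u_k)\|_{L^r(\ell^2)}$ for $0<r<\infty$.

If $k$ is restricted to a residue class modulo a large integer, each partial sum $\sum_{k\in I}u_k$ has the form $P_su-P_{s'}u$. Hence
\begin{equation}\label{hardy}
\Big\|\sup_I\Big|\sum_{k\in I}u_k\Big|\Big\|_r\lesssim\|(u_k)\|_{L^r(\ell^2)} ,
\end{equation}
and this extends to infinite sequences by monotone convergence.

\smallskip
\noindent\textbf{(T3)} \emph{The bilinear Riesz--Thorin theorem} \cite[Section 7.2]{G2}. The norm of a bilinear operator from $L^p\times L^q$ to $L^r$, with $\frac1r=\frac1p+\frac1q$, is a log-convex function of $(\frac1p,\frac1q)\in(0,1]^2$.

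By linearization, the same holds for $\sum_k\sup_\la|T_{k,\la}(f,g)|$ with $T_{k,\la}$ bilinear. In particular, suppose that such an operator has norm $O(1)$ for every admissible triple and norm $O(\ep)$ for $(2,2,1)$. Then it has norm $O(\ep^c)$ for every admissible triple. Geometrically decaying bounds can be summed for every $r$, since $\|\cdot\|_r^{\min(r,1)}$ is subadditive.

\subsection{Decomposition of the operator}

The principal value in \eqref{def} is the limit of the integrals over $\ep<|t|<R$, and it exists for all $x$ and $\la$. Indeed, at each of the ends $|t|\to0$ and $|t|\to\infty$, every $|\g_j|$ tends to $0$ or $\infty$ like a power. If $|\g_1|$ or $|\g_2|$ tends to $\infty$, the integral converges absolutely at that end. Otherwise it differs by an absolutely convergent integral from $f(x)g(x)\int e^{i\la\g_3(t)}dt/t$. This converges by the oddness of $1/t$ if $\la\g_3\to0$, and by integration by parts if not.

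Put $s_k=2^{k\alpha_1}$, $s_k'=2^{k\alpha_2}$ and $\la_k=2^{k\alpha_3}\la$. The cut-offs $\sum_{k\in I}\chi(2^{-k}t)$ are averages of sharp ones, so they give the same limit. Rescaling $t$, we get
$$
BHC(f,g)(x)\le\sup_{\la,I}\Big|\sum_{k\in I}\int f(x-s_k\g_1(t))\,g(x-s'_k\g_2(t))\,d\nu_{\la_k}(t)\Big| .
$$
For $j=1,2$ let $H^j_{k,\la}f(x)=\int f(x-2^{k\alpha_j}\g_j(t))\,d\nu_\la(t)$. We introduce:
\begin{itemize}
\item the \emph{main component} $\sum_kV_k$, where
$$
V_k(f,g)(x)=\sup_\la\Big|\int\big[f(x-s_k\g_1(t))-P_{s_k}f(x)\big]\big[g(x-s'_k\g_2(t))-P_{s'_k}g(x)\big]d\nu_\la(t)\Big|;
$$
\item the \emph{linear components} $W^j=\sum_{m\ge0}W^j_m$, where
$$
W_m^jf=\sup_k\sup_{|\la|\ge2^m}|H^j_{k,\la}f|;
$$
\item the \emph{paraproducts}
$$
\Pi^1(f,g)=\sup_I\Big|\sum_{k\in I}H^1_{k,0}f\cdot P_{s_k'}g\Big|,\qquad
\Pi^2(f,g)=\sup_I\Big|\sum_{k\in I}P_{s_k}f\cdot H^2_{k,0}g\Big| .
$$
\end{itemize}

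\begin{lem}\label{decomp}
We have the pointwise bound
$$
BHC(f,g)\lesssim\sum_kV_k(f,g)+W^1f\,Mg+Mf\,W^2g+Mf\,Mg+\Pi^1(f,g)+\Pi^2(f,g).
$$
\end{lem}

\begin{proof}
In the $k$-th integral use $XY=(X-X_0)(Y-Y_0)+X_0Y+XY_0-X_0Y_0$, with $X_0=P_{s_k}f(x)$ and $Y_0=P_{s'_k}g(x)$. The first term contributes at most $V_k$. The last terms contribute $O(Mf\,Mg)$ in total, because $|\int d\nu_\la|\lesssim\min(|\la|,|\la|^{-1})$.

The second terms give $\sum_{k\in I}P_{s_k}f\cdot H^2_{k,\la_k}g$. The $k\in I$ with $|\la_k|<1$ form an interval, on which $H^2_{k,\la_k}g=H^2_{k,0}g+O(|\la_k|Mg)$. They contribute at most $\Pi^2(f,g)+O(Mf\,Mg)$. For each $m\ge0$, only $O(1)$ values of $k$ satisfy $2^m\le|\la_k|<2^{m+1}$, so the other $k$ contribute $O(Mf\,W^2g)$. The third terms are symmetric.
\end{proof}

\subsection{A linear estimate with a rough amplitude}

Let $\{j,j'\}=\{1,2\}$, $L\ge1$ and $N>0$. Define
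$$
S^j_{L,N}f(x)=\sup\Big|\int f(x-\g_j(t))\,e^{i(\mu\g_{j'}(t)+\la\g_3(t))}\,b(t)\,dt\Big| .
$$
The supremum is over all real $\mu,\la$ with $|\mu|+|\la|\ge N$, and all $b\in C^1(\R)$ supported in $J$ with $|b|\le1$ and $|b'|\le L$.

\begin{lem}\label{linear}
We have $\|S^j_{L,N}f\|_2\lesssim(L/N)^c\|f\|_2$.
\end{lem}

\begin{proof}
We first record a sublevel set bound. If $v$ is real and $|v'|+|v''|\lesssim1$ on an interval of length $O(1)$, then on that interval
\begin{equation}\label{sub}
|\{|v|\le\theta,\ |v'|\ge\eta\}|\lesssim\theta\eta^{-2}.
\end{equation}
Indeed, put $\tilde v=\max(-\theta,\min(v,\theta))$. Then $\int_{|v|\le\theta}(v')^2=\int\tilde v'v'=O(\theta)$, by parts.

\step{Step I: $TT^*$.} By \eqref{triv} we may assume $N\ge L$, and by dyadic summation that $|\mu|+|\la|\sim N$. Treat the two halves of $J$ separately, take $|\g_j(t)|$ as the new variable, and reflect $f$ if necessary. Since $L^2$ is separable, it suffices to consider the supremum over finitely many kernels, which we linearize. We arrive at the operator
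$$
Sf(x)=\int f(x-t)\,e^{iN\Phi_x(t)}\,b_x(t)\,dt .
$$
Here $b_x$ is supported in a fixed compact interval $J_0\subset(0,\infty)$, with $|b_x|\lesssim1$ and $|b_x'|\lesssim L$. The derivative $\varphi_x:=\Phi_x'$ lies in a fixed compact subset of
$$
\operatorname{span}_\R(t^{\alpha-1},t^{\beta-1})\setminus\{0\},\qquad\text{where }\alpha=\alpha_{j'}/\alpha_j,\quad\beta=\alpha_3/\alpha_j .
$$
By hypothesis the numbers $0,1,\alpha,\beta$ are distinct. The kernel of $SS^*$ is
$$
\mathcal K(x,x+u)=\int_{J_u}e^{iN(\Phi_x(t)-\Phi_{x+u}(t+u))}\,b_x(t)\overline{b_{x+u}(t+u)}\,dt,\qquad J_u=J_0\cap(J_0-u).
$$
By Schur's test it suffices to show that $\int|\mathcal K(x,x+u)|\,du\lesssim(L/N)^c$ for each $x$.

Fix $x$, write $\varphi=\varphi_x$ and $w_u(t)=\varphi(t)-\varphi_{x+u}(t+u)$, and let $\eta=(L/N)^{1/19}$. Each derivative of $w_u$ is $O(1)$ on $J_u$. Split the integral by the cut-off $\phi(2w_u/\eta^9)$, and integrate by parts once in the piece where $|w_u|\ge\eta^9/2$. That piece is $O(LN^{-1}\eta^{-18})=O(\eta)$. Applying \eqref{sub} to $w_u$ and then to $w_u'$, we obtain
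\begin{equation}\label{kernel}
\begin{split}
|\mathcal K(x,x+u)|&\lesssim\eta+|\{t\in J_u:|w_u|\le\eta^9\}|\\
&\lesssim\eta+|\{t\in J_u:|w_u|\le\eta^9,\ |w_u'|\le\eta^3,\ |w_u''|\le\eta\}| .
\end{split}
\end{equation}

\step{Step II: Elimination of $\varphi_{x+u}$.} Put $\sigma=3-\alpha-\beta$ and $\tau=(\alpha-1)(\beta-1)\ne0$. The Euler operator
$$
\mathcal E_u=(t+u)^2\partial_t^2+\sigma(t+u)\partial_t+\tau
$$
annihilates $(t+u)^{\alpha-1}$ and $(t+u)^{\beta-1}$. Therefore
$$
\mathcal E_uw_u=(\mathcal E_u-\mathcal E_0)\varphi=u\,Z(t,u),\qquad Z(t,u):=(2t+u)\varphi''(t)+\sigma\varphi'(t),
$$
and $|uZ(t,u)|\lesssim\eta$ on the last set in \eqref{kernel}. Note that $Z$ does not involve $\varphi_{x+u}$.

We claim that $|Z|+|\partial_tZ|+|\partial_uZ|\gtrsim1$ on the parallelogram $\Delta=\{(t,u):t\in J_u\}$, uniformly in $\varphi$. By compactness it suffices to exclude a common zero. At such a point $\varphi''=\varphi'''=\sigma\varphi'=0$, since $2t+u>0$. Differentiating $\mathcal E_0\varphi=0$ gives
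$$
t^2\varphi'''+(2+\sigma)t\varphi''+(\sigma+\tau)\varphi'=0,
$$
so $\varphi'=0$ there. Then $\mathcal E_0\varphi=0$ gives $\varphi=0$ there. Uniqueness for this second order equation forces $\varphi\equiv0$, a contradiction.

By the claim and \eqref{sub}, applied in each variable, $|\{(t,u)\in\Delta:|Z|\le\theta\}|\lesssim\theta$. If $|uZ|\lesssim\eta$, then $|u|\le\eta^{1/2}$ or $|Z|\lesssim\eta^{1/2}$. Integrating \eqref{kernel} in $u$ thus gives $O(\eta^{1/2})$, as required.
\end{proof}

For $b=\rho$ or $b=\rho^2$, let $\mathcal C^j_bf(x)=\sup_\la|\int f(x-\g_j(t))e^{i\la\g_3(t)}b(t)\,dt|$.

\begin{cor}\label{high}
If $K\ge1$ and $\wh f=0$ on $(-K,K)$, then $\|\mathcal C^j_bf\|_2\lesssim K^{-c}\|f\|_2$.
\end{cor}

\begin{proof}
For $|\la|\ge K^{1/2}$ use Lemma \ref{linear} with $L=1$. For the other $\la$, write $f=F'$ with $\|F\|_2\le K^{-1}\|f\|_2$. Integration by parts bounds the integral by $O(K^{1/2}MF(x))$.
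\end{proof}

\section{Treatment of the main component at a single scale}\label{single}

For $0<\delta\le1$ let
$$
\mathcal A_\delta(f,g)(x)=\sup_\la\Big|\int f(x-\g_1(t))\,g(x-\delta\g_2(t))\,d\nu_\la(t)\Big| .
$$
This section proves the following smoothing estimate.

\begin{thm}\label{smooth}
Let $1\le K\le1/\delta$ and $f,g\in L^2$. If $\wh f=0$ on $(-K,K)$, or $\wh g=0$ on $(-K/\delta,K/\delta)$, then
$$
\|\mathcal A_\delta(f,g)\|_1\lesssim K^{-c}\|f\|_2\|g\|_2 .
$$
\end{thm}

\subsection{Localization}

Without the factor $K^{-c}$, the estimate follows from Cauchy--Schwarz. So we may assume that $K$ is large. Then $\delta$ is small, and $|\g_1'-\delta\g_2'|\sim1$ on $J$.

Fix a measurable function $\la(\cdot)$ at which half of the supremum is attained. We examine the operator on the intervals $[x,x+\delta]$. For $y\in[0,1]$ and $G\in L^2$ put
$$
T_x(f,G)(y)=\int f(x+\delta y-\g_1(t))\,G(y-\g_2(t))\,d\nu_{\la(x+\delta y)}(t).
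$$
Let $C_0=1+\max_J|\g_2|$ and $g_x(y)=g(x+\delta y)\one_{[-C_0,C_0]}(y)$. By Fubini,
\begin{equation}\label{loc}
\|\mathcal A_\delta(f,g)\|_1\le2\int\|T_x(f,g_x)\|_{L^1[0,1]}\,dx,\qquad\int\|g_x\|_2^2\,dx=2C_0\|g\|_2^2 .
\end{equation}
We measure the size of $f$ near $x$ by $\omega f(x)=\big(\int|f(x+z)|^2(1+|z|)^{-2}dz\big)^{1/2}$. Then
\begin{equation}\label{omega}
\|\omega f\|_2\lesssim\|f\|_2,\qquad|T_x(f,G)(y)|\lesssim\omega f(x)\,\|G\|_2 .
\end{equation}

\subsection{Reduction to the linear estimate}

The next proposition is the core of the proof. It holds for an arbitrary measurable $\la(\cdot)$.

\begin{prop}\label{core}
Let $L\ge1$ and $N>0$, and let $f\in L^2$ have spectrum in $[-L/\delta,L/\delta]$. There is a function $\kappa\ge0$ with $\|\kappa\|_2\lesssim(L/N)^c\|f\|_2$ such that
$$
\|T_x(f,G)\|_{L^2(E)}\le\kappa(x)\|G\|_2
$$
for all $x\in\R$, $G\in L^2$ and measurable $E\subset[0,1]$ that satisfy one of the following:
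\begin{enumerate}
\item[(a)] $\wh G=0$ on $(-N,N)$;
\item[(b)] $|\la(x+\delta y)|\ge N$ for all $y\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{omega} we may assume $N\ge8L$. Put
$$
\Sigma f(x)=\int_0^1S^1_{L,N/4}f(x+\delta y)\,dy .
$$
By Lemma \ref{linear}, $\|\Sigma f\|_2\lesssim(L/N)^c\|f\|_2$. We show that one can take $\kappa=C(\omega f)^{1-c}(\Sigma f)^c$. This function has the required norm by H\"older's inequality.

Fix $x$, normalize $\omega f(x)=1$, and let $\ep=\Sigma f(x)$. We may assume $\ep\le1$. In view of the $L^\infty$ bound in \eqref{omega}, it suffices to estimate the $L^1(E)$ norm. So we fix $|h|\le\one_E$, and must prove that
\begin{equation}\label{goal}
\Lambda(G):=\int h(y)\,T_x(f,G)(y)\,dy\qquad\text{satisfies}\qquad|\Lambda(G)|\lesssim\ep^c\|G\|_2 .
\end{equation}

\step{Step I: The dual function.} The substitution $z=y-\g_2(t)$ shows that $\Lambda=\langle\,\cdot\,,d\rangle$ on all of $L^2$, where
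$$
|d(z)|\lesssim\one_{[-C_0,C_0]}(z)\int_J|f(x+\delta z+\delta\g_2(t)-\g_1(t))|\,dt\lesssim\one_{[-C_0,C_0]}(z).
$$
Let $u=d-P_{2/N}d$ in case (a), and $u=d$ in case (b). Then $\|u\|_2+\|u\|_\infty\lesssim1$, and $\Lambda(G)=\langle G,u\rangle$ for the functions $G$ under consideration. Moreover $\wh u$ is $\wh d$ times a function with values in $[0,1]$. Hence, for every bounded symbol $m\ge0$,
\begin{equation}\label{pos}
\langle m(D)u,u\rangle\le\langle m(D)u,d\rangle=\Lambda(m(D)u).
\end{equation}
In particular $\|u\|_2^2\le\Lambda(u)$. So \eqref{goal} will follow once we show that $\Lambda(u)\lesssim\ep^c$.

\step{Step II: The dual function does not concentrate in frequency.} We claim that
\begin{equation}\label{flat}
\int_{|\xi-\mu|\le L}|\wh u(\xi)|^2d\xi\lesssim\ep\qquad\text{for all }\mu\in\R .
\end{equation}
In case (a) we may assume $|\mu|\ge N/4$, since $\wh u=0$ on $[-N/2,N/2]$. In both cases, then, $|\mu|+|\la(x+\delta y)|\ge N/4$ for $y\in E$.

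Take $m(\xi)=\phi((\xi-\mu)/L)$. Since $u$ is bounded, $m(D)u(z)=e^{i\mu z}v(z)$ with $|v|\lesssim1$ and $|v'|\lesssim L$. Using the amplitude $v(y-\g_2(t))\rho(t)$, we see that
$$
|T_x(f,m(D)u)(y)|\lesssim S^1_{L,N/4}f(x+\delta y)\qquad(y\in E).
$$
Thus $\Lambda(m(D)u)\lesssim\ep$, and \eqref{pos} gives \eqref{flat}.

\step{Step III: Removal of $f$.} Fix a Schwartz function $w$ with spectrum in $[-1,1]$ and $|w|\ge1$ on $[0,1]$. Write $\Lambda(u)=\int_J\int F_t(y)U_t(y)\,dy\,dt$, where
$$
F_t(y)=w(y)f(x+\delta y-\g_1(t)),\qquad U_t(y)=\frac{h(y)}{w(y)}\,u(y-\g_2(t))\,e^{i\la(x+\delta y)\g_3(t)}\rho(t),
$$
and $U_t=0$ outside $E$. The function $F_t$ has spectrum in $[-2L,2L]$, and
$$
\int_J\|F_t\|_2^2\,dt\lesssim\omega f(x)^2\int|w(y)|^2(1+|y|)^2dy\lesssim1 .
$$
Let $\mathcal F$ be the Fej\'er kernel with $\wh{\mathcal F}(\xi)=(1-|\xi|/(4L))_+$. It is non-negative and has integral $1$. By Plancherel and Cauchy--Schwarz,
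$$
\Lambda(u)^2\lesssim\int_J\int\wh{\mathcal F}(\xi)|\wh{U_t}(\xi)|^2\,d\xi\,dt
=2\pi\int\mathcal F(s)\int\!\!\int_JU_t(y+s)\overline{U_t(y)}\,dt\,dy\,ds .
$$
Put $u_s(z)=u(z+s)\overline{u(z)}$, so that $\|u_s\|_2\lesssim1$. The phase in the innermost integral is again a multiple of $\g_3(t)$. That integral is therefore $O\big(\one_{[0,1]}(y)\,\mathcal C^2_{\rho^2}u_s(y)\big)$.

Split $u_s$ at a frequency $Y\ge1$. Apply Corollary \ref{high} to the high part and \eqref{triv} to the low part. After Cauchy--Schwarz in $y$ and in $s$, this gives
\begin{equation}\label{diff}
\Lambda(u)^2\lesssim Y^{-c}+\Big(\int_{|\xi|\le Y}\int\mathcal F(s)\,|\wh{u_s}(\xi)|^2\,ds\,d\xi\Big)^{1/2}.
\end{equation}
Now $2\pi\,\wh{u_s}(\xi)=\int e^{is\eta}\,\wh u(\eta)\overline{\wh u(\eta-\xi)}\,d\eta$. So for every $\xi$,
$$
\int\mathcal F(s)|\wh{u_s}(\xi)|^2ds\lesssim\int|\wh u(\eta)\wh u(\eta-\xi)|\int_{|\eta'-\eta|\le4L}|\wh u(\eta')\wh u(\eta'-\xi)|\,d\eta'\,d\eta\lesssim\ep ,
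$$
because the inner integral is $O(\ep)$ by \eqref{flat}, and $\|u\|_2\lesssim1$. Hence \eqref{diff} reads $\Lambda(u)^2\lesssim Y^{-c}+(Y\ep)^{1/2}$. We finish by taking $Y=\ep^{-1/2}$, or letting $Y\to\infty$ if $\ep=0$.
\end{proof}

\subsection{Proof of Theorem \ref{smooth}}

It remains to remove the upper bound on the spectrum of $f$, which we do by orthogonality.

\step{\underline{Case I}: $\wh f=0$ on $(-K,K)$.} Write $f=\sum_{m\ge0}f_m$, where $\wh{f_m}$ is the restriction of $\wh f$ to $2^mK\le|\xi|<2^{m+1}K$. Since $K\le1/\delta$, Proposition \ref{core} applies to $f_m$ with $L=2^{m+1}$.

Let $N_n=2^nK^{1/2}$. Partition $\R$ into $\Omega_0=(-N_0,N_0)$ and $\Omega_n=\{N_{n-1}\le|\xi|<N_n\}$, $n\ge1$. For fixed $x$ put
$$
G_n=\one_{\Omega_n}(D)g_x,\qquad E_n=\{y\in[0,1]:\la(x+\delta y)\in\Omega_n\},
$$
and let $G_{<n}=\sum_{l<n}G_l$ and $E_{\le n}=\bigcup_{l\le n}E_l$. Then
\begin{equation}\label{split}
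T_x(f,g_x)=\sum_{m\ge0}\sum_{n\ge0}\big[\one_{E_{\le n}}T_x(f_m,G_n)+\one_{E_n}T_x(f_m,G_{<n})\big],
\end{equation}
with pointwise convergence by \eqref{omega}. Both terms in the bracket have the form $\one_ET_x(f_m,G)$. We claim that each has $L^2$ norm at most $\kappa_{m,n}(x)\|G\|_2$, where
\begin{equation}\label{kappa}
\|\kappa_{m,n}\|_2\lesssim K^{-c}\,2^{-c|m-n|}\|f_m\|_2 .
\end{equation}
If $n>m$, this is Proposition \ref{core} with $N=N_{n-1}$: use (a) for the first term and (b) for the second.

If $n\le m$, note that $G$ has spectrum in $[-N_n,N_n]$ and that $|\la(x+\delta y)|\le N_n$ on $E$. Write $f_m=F_m'$ with $\|F_m\|_2\le(2^mK)^{-1}\|f_m\|_2$. One integration by parts in $t$, followed by Cauchy--Schwarz, gives
$$
|T_x(f_m,G)|\lesssim N_n\,\omega F_m(x)\,\|G\|_2\quad\text{on }E .
$$
Since $N_n/(2^mK)=2^{n-m}K^{-1/2}$, this proves \eqref{kappa}.

Consequently the bracket in \eqref{split} has $L^1[0,1]$ norm at most $\kappa_{m,n}(x)\beta_n(x)$, where
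$$
\beta_n(x)=\|G_n\|_2+|E_n|^{1/2}\|g_x\|_2,\qquad\sum_n\beta_n(x)^2\le4\|g_x\|_2^2 .
$$
By \eqref{loc}, \eqref{kappa} and Cauchy--Schwarz,
$$
\|\mathcal A_\delta(f,g)\|_1\lesssim K^{-c}\sum_{m,n}2^{-c|m-n|}\|f_m\|_2\|\beta_n\|_2\lesssim K^{-c}\|f\|_2\|g\|_2 .
$$

\step{\underline{Case II}: $\wh g=0$ on $(-K/\delta,K/\delta)$.} By Case I we may assume that $f$ has spectrum in $[-K,K]$. Split $g_x=g_x^{lo}+g_x^{hi}$ at the frequency $K/2$. Proposition \ref{core}(a), with $L=1$, $N=K/2$ and $E=[0,1]$, bounds the contribution of $g_x^{hi}$ to \eqref{loc}.

For $|\xi|\le K/2$, the function $x\mapsto\wh{g_x}(\xi)$ is obtained from $g$ by the multiplier $\zeta\mapsto\int_{-C_0}^{C_0}e^{iy(\delta\zeta-\xi)}dy$. This is $O(1/K)$ on the spectrum of $g$. Hence $\int\|g_x^{lo}\|_2^2\,dx\lesssim K^{-1}\|g\|_2^2$, and \eqref{omega} bounds the contribution of $g_x^{lo}$. \qed

\section{Treatment of the linear components and the paraproducts}\label{lower}

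\subsection{The linear components}

\begin{prop}\label{W}
The operators $W^1$ and $W^2$ are bounded on $L^p$ for $1<p<\infty$.
\end{prop}

\begin{proof}
By symmetry we consider $W^1$. Since $W^1_mf\lesssim Mf$, by interpolation it suffices to prove $\|W_m^1f\|_2\lesssim2^{-cm}\|f\|_2$. At the scale $k$ write $f=P_{s_k}f+\sum_{n\ge1}Q_{2^{-n}s_k}f$.

The function $t\mapsto P_{s_k}f(x-s_k\g_1(t))$ and its derivative are $O(Mf(x))$ on $J$. So by integration by parts the first term contributes $O(2^{-m}Mf)$. For the other terms, Lemma \ref{linear} and Corollary \ref{high} give, after rescaling,
$$
\Big\|\sup_{|\la|\ge2^m}|H^1_{k,\la}Q_{2^{-n}s_k}f|\Big\|_2\lesssim2^{-c\max(m,n)}\|Q_{2^{-n}s_k}f\|_2 .
$$
Bound the supremum in $k$ by the $\ell^2$ norm, use Plancherel, and sum in $n$.
\end{proof}

\subsection{The paraproducts}

\begin{prop}\label{para}
For $j=1,2$ and admissible $(p,q,r)$, $\|\Pi^j(f,g)\|_r\lesssim\|f\|_p\|g\|_q$.
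\end{prop}

\begin{proof}
By symmetry we consider $\Pi^2$. We have $H^2_{k,0}=\psi(s_k'D)$, where $\psi(\xi)=\int e^{-i\xi\g_2(t)}\rho(t)\,dt$ is a Schwartz function with $\psi(0)=0$. Hence $\psi(\xi)=\sum_{n\in\Z}2^{-|n|}\theta_n(2^{-n}\xi)$, where the functions $\theta_n(\xi)=2^{|n|}\psi(2^n\xi)\chi(\xi)$ form a bounded subset of $C_c^\infty(\R\setminus\{0\})$. It therefore suffices to bound, uniformly in $n$,
$$
\sup_I\Big|\sum_{k\in I}F_k\,g_k\Big|,\qquad\text{where }F_k=P_{s_k}f,\quad g_k=\theta_n(\tau_kD)g,\quad\tau_k=2^{-n}s_k' .
$$
Let $C$ be large. Since $\alpha_1\ne\alpha_2$, the integers split into a half-line where $s_k\ge C\tau_k$, a half-line where $\tau_k\ge Cs_k$, and $O(1)$ other values. These last contribute $O(Mf\,Mg)$.

On the first half-line, $F_kg_k$ has spectrum in $\{\tau_k|\xi|\sim1\}$. By \eqref{hardy} and (T1), its contribution has $L^r$ norm
$$
\lesssim\|Mf\|_p\|(g_k)\|_{L^q(\ell^2)}\lesssim\|f\|_p\|g\|_q .
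$$

On the second half-line we sum by parts. Let $G_k=\sum_{l\le k}g_l$ if $\alpha_2<0$, and $G_k=-\sum_{l>k}g_l$ if $\alpha_2>0$. Then $g_k=G_k-G_{k-1}$, and $G_k$ is bounded with spectrum in $\{\tau_k|\xi|\le2\}$. By \eqref{hardy} and (T1), $G^*=\sup_k|G_k|$ satisfies $\|G^*\|_q\lesssim\|g\|_q$. Now
$$
\sum_{k\in I}F_kg_k=\sum_{k\in I}(F_k-F_{k+1})G_k+O(Mf\cdot G^*).
$$
Here $F_k-F_{k+1}=\theta(s_kD)f$, with $\theta=\phi-\phi(2^{\alpha_1}\cdot)\in C_c^\infty(\R\setminus\{0\})$. So the summands on the right have spectrum in $\{s_k|\xi|\sim1\}$, and \eqref{hardy} and (T1) apply as before, with $G^*$ in place of $Mf$.
\end{proof}

\section{The main component in the full quasi-Banach range}\label{multi}

By Lemma \ref{decomp} and Propositions \ref{W} and \ref{para}, Main Theorem \ref{main} reduces to the following.

\begin{thm}\label{V}
For admissible $(p,q,r)$ we have $\|\sum_kV_k(f,g)\|_r\lesssim\|f\|_p\|g\|_q$.
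\end{thm}

Our hypotheses are symmetric under exchanging $(f,\g_1)$ and $(g,\g_2)$. So throughout this section we restrict $k$ to the half-line on which
$$
\delta_k:=s_k'/s_k\le1 .
$$
There $\delta_k=2^{-|k||\alpha_1-\alpha_2|}$.

\subsection{Bounds with decay}

\begin{lem}\label{decay}
Let $K\ge1$. The bound $\|V_k(f,g)\|_1\lesssim K^{-c}\|f\|_2\|g\|_2$ holds in each of these cases:
\begin{enumerate}
\item[(i)] $K\le1/\delta_k$, and either $\wh f=0$ on $\{s_k|\xi|<K\}$ or $\wh g=0$ on $\{s_k'|\xi|<K\}$;
\item[(ii)] $f$ has spectrum in $\{s_k|\xi|\le1/K\}$, or $g$ has spectrum in $\{s'_k|\xi|\le1/K\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Cauchy--Schwarz we may assume $K\ge2$. Rescale so that $s_k=1$ and $s_k'=\delta$. Suppose that the hypothesis concerns $f$. In case (i) we have $P_1f=0$, so
$$
V_k(f,g)\le\mathcal A_\delta(f,g)+|P_\delta g|\,\mathcal C^1_\rho f ,
$$
and we apply Theorem \ref{smooth} and Corollary \ref{high}. In case (ii), Plancherel gives $\|f(\cdot-\g_1(t))-P_1f\|_2\lesssim K^{-1}\|f\|_2$ for $t\in J$, and we apply Cauchy--Schwarz. If the hypothesis concerns $g$, the argument is the same, with a dilate of $\mathcal C^2_\rho$ in case (i).
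\end{proof}

\subsection{Bounds without loss}

Here we discard all oscillation. By \eqref{triv},
\begin{equation}\label{VB}
V_k(f,g)\lesssim B_k(f,g)+Mf\,Mg,
\end{equation}
where
$$
B_k(f,g)(x):=\int_J|f(x-s_k\g_1(t))\,g(x-s_k'\g_2(t))|\,dt .
$$

\begin{lem}\label{onescale}
For admissible $(p,q,r)$ we have $\|B_k(f,g)\|_r\lesssim\|f\|_p\|g\|_q$, uniformly in $k$.
\end{lem}

\begin{proof}
For $r\ge1$ use the inequalities of Minkowski and H\"older. Let $r<1$, and rescale so that $s_k=1$ and $s'_k=\delta$. On either half of $J$ we have $\g_1'-\delta\g_2'=\g_1'v$, where $v(t)=1-b|t|^{\alpha_2-\alpha_1}$ for some $b\in\R$. Either $|v|\ge\frac12$ on that half, or $|v'|\gtrsim1$ on it. In both cases $|v(t)|\gtrsim|t-t_0|$, where $t_0$ minimizes $|v|$.

Cut that half of $J$ into the intervals on which $\ell\le|t-t_0|\le2\ell$, for $\ell=1,\frac12,\frac14,\dots$. There are at most two for each $\ell$. Let $B'$ be the part of the integral over one such interval $J'$. For exponents with $r=1$, its norm is at most $\ell$.

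The map $(x,t)\mapsto(x-\g_1(t),x-\delta\g_2(t))$ is injective on $\R\times J'$, with Jacobian $\gtrsim\ell$. If $X$ is an interval of length $\ell$, it maps $X\times J'$ into $X_1\times X_2$, where $X_1,X_2$ are translates of the concentric dilate $CX$ by amounts independent of $X$. Hence
$$
\int_XB'(f,g)^{1/2}\le\Big(\ell\int_XB'(f,g)\Big)^{1/2}\lesssim\|f\|_{L^1(X_1)}^{1/2}\|g\|_{L^1(X_2)}^{1/2}.
$$
Summing over a partition of $\R$ gives $\|B'(f,g)\|_{1/2}\lesssim\|f\|_1\|g\|_1$. By (T3), the norm of $B'$ at $(p,q,r)$ is $O(\ell^{2-1/r})$. This is summable because $r>\frac12$.
\end{proof}

\begin{lem}\label{avg}
Let $h_k\ge0$ be measurable and let $\sigma_k>0$ be arbitrary. Then
\begin{align*}
\Big\|\sum A_{\sigma_k}h_k\Big\|_s&\lesssim\Big\|\sum h_k\Big\|_s&&\text{if }1\le s<\infty,\\
\Big\|\sum h_k\Big\|_s&\lesssim\Big\|\sum A_{\sigma_k}h_k\Big\|_s&&\text{if }\tfrac12<s\le1 .
\end{align*}
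\end{lem}

\begin{proof}
The first bound is dual to the boundedness of $M$ on $L^{s'}$. For the second, let $h=\sum h_k$, let $v\in L^s$ be any strictly positive majorant of $\sum A_{\sigma_k}h_k$, and put $w=(M\sqrt v)^2$. By Jensen's inequality,
$$
A_{\sigma_k}(v^{s-1})\ge(A_{\sigma_k}\sqrt v)^{2(s-1)}\ge w^{s-1}.
$$
The averages are self-adjoint, so $\int hw^{s-1}\le\sum_k\int(A_{\sigma_k}h_k)\,v^{s-1}\le\int v^s$. Also $\int w^s\lesssim\int v^s$, since $2s>1$. By H\"older's inequality,
\[
\int h^s\le\Big(\int hw^{s-1}\Big)^s\Big(\int w^s\Big)^{1-s}\lesssim\int v^s .\qedhere
\]
\end{proof}

\begin{prop}\label{vector}
Let $(p,q,r)$ be admissible, with $p,q\ge2$ or $r\le1$. If each $f_k$ has spectrum in $\{s_k'|\xi|\le2\}$, then
$$
\Big\|\sum_kB_k(f_k,g_k)\Big\|_r\lesssim\|(f_k)\|_{L^p(\ell^2)}\|(g_k)\|_{L^q(\ell^2)} .
$$
\end{prop}

\begin{proof}
By Cauchy--Schwarz and \eqref{triv},
$$
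\sum_kB_k(f_k,g_k)\lesssim\Big(\sum_kA_{Cs_k}|f_k|^2\Big)^{1/2}\Big(\sum_kA_{Cs_k'}|g_k|^2\Big)^{1/2}.
$$
If $p,q\ge2$, we conclude by H\"older's inequality and the first part of Lemma \ref{avg}, with $s=p/2$ and $s=q/2$.

Now let $r\le1$, and put $\zeta_s(z)=s^{-1}(1+|z|/s)^{-2}$. Since $f_k=P_{s_k'/2}f_k$, we have $|f_k(z+y)|\lesssim|f_k|*\zeta_{s_k'}(z)$ for $|y|\le s_k'$. So when we average $B_k(f_k,g_k)(x+y)$ over these $y$, the average falls on $g_k$ alone:
$$
A_{s_k'}B_k(f_k,g_k)(x)\lesssim Mg_k(x)\int_J|f_k|*\zeta_{s_k'}(x-s_k\g_1(t))\,dt\lesssim Mg_k(x)\,Mf_k(x).
$$
The last step uses \eqref{triv} and $A_{Cs_k}\zeta_{s_k'}\lesssim\zeta_{s_k}$. By the second part of Lemma \ref{avg},
$$
\Big\|\sum_kB_k(f_k,g_k)\Big\|_r\lesssim\Big\|\sum_kMf_k\,Mg_k\Big\|_r .
$$
Cauchy--Schwarz, H\"older's inequality and (T1) finish the proof.
\end{proof}

\subsection{Assembling the estimates: proof of Theorem \ref{V}}

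Let $n_k=\lfloor\log_2(1/\delta_k)\rfloor$, and put
\begin{align*}
f_{k,m}&=Q_{2^{-m}s_k}f,& f_k^\sharp&=f-P_{2^{-n_k}s_k}f,\\
g_{k,n}&=Q_{2^{-n}s'_k}g,& g_k^\sharp&=g-P_{2^{-n_k}s'_k}g .
\end{align*}
Then $f=f_k^\sharp+\sum_{m\le n_k}f_{k,m}$, with uniform convergence, and likewise for $g$. Since $V_k$ is subadditive in each argument,
\begin{equation}\label{final}
\sum_kV_k(f,g)\le\sum_k\big[V_k(f_k^\sharp,g)+V_k(f-f_k^\sharp,g_k^\sharp)\big]+\sum_{m,n\in\Z}V^{m,n}(f,g),
\end{equation}
where
$$
V^{m,n}(f,g):=\sum_{k:\ n_k\ge\max(m,n)}V_k(f_{k,m},g_{k,n}).
$$

Consider the $k$-th bracket in \eqref{final} as an operator in $(f,g)$. At $(2,2,1)$ it has norm $O(\delta_k^c)$, by Lemma \ref{decay}(i) with $K=2^{n_k}$. At every admissible triple it has norm $O(1)$, by \eqref{VB} and Lemma \ref{onescale}. By (T3) it has norm $O(\delta_k^c)$ at every admissible triple, and we can sum in $k$.

Next consider $V^{m,n}$. Apply Lemma \ref{decay} to whichever of $m,n$ is larger in absolute value, using (i) if that index is positive and (ii) if it is negative. This gives
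$$
\|V^{m,n}(f,g)\|_1\lesssim2^{-c\max(|m|,|n|)}\sum_k\|f_{k,m}\|_2\|g_{k,n}\|_2\lesssim2^{-c\max(|m|,|n|)}\|f\|_2\|g\|_2 .
$$
For $m\le n_k$, the function $f_{k,m}$ has spectrum in $\{s_k'|\xi|\le2\}$. So by \eqref{VB}, Proposition \ref{vector} and (T1), $V^{m,n}$ has norm $O(1)$, uniformly in $m$ and $n$, whenever $p,q\ge2$ or $r\le1$.

If $r>1$, the point $(\frac1p,\frac1q)$ lies on the segment from $(\frac1{2p},\frac1{2q})$ to $(\frac rp,\frac rq)$, and both endpoints are covered by these two cases. By (T3), the norm of $V^{m,n}$ is thus $O(1)$ at every admissible triple. A second application of (T3) improves this to $O(2^{-c\max(|m|,|n|)})$, and we can sum in $m$ and $n$.

This proves Theorem \ref{V}, and with it Main Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BK} L. Becker and B. Krause, \emph{On multi-linear maximal operators along homogeneous curves}, arXiv:2508.09080.

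\bibitem{BBLV} C. Benea, F. Bernicot, V. Lie and M. Vitturi, \emph{The non-resonant bilinear Hilbert--Carleson operator}, arXiv:2106.09697.

\bibitem{BHL} \'A. B\'enyi, B. Hu and V. Lie, \emph{The Bilinear Hilbert--Carleson operator along curves. The purely non-zero curvature case}, arXiv:2507.04467.

\bibitem{Bou} J. Bourgain, \emph{A nonlinear version of Roth's theorem for sets of positive density in the real line}, J. Analyse Math. 50 (1988), 169--181.

\bibitem{Bur} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{CDR} M. Christ, P. Durcik and J. Roos, \emph{Trilinear smoothing inequalities and a variant of the triangular Hilbert transform}, Adv. Math. 390 (2021); arXiv:2008.10140.

\bibitem{DFR} P. Durcik, M. Fraccaroli and J. Roos, \emph{A curved three-dimensional simplex Hilbert transform}, arXiv:2610.24850.

\bibitem{DR} P. Durcik and J. Roos, \emph{A new proof of an inequality of Bourgain}, arXiv:2210.01326.

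\bibitem{GL} A. Gaitan and V. Lie, \emph{The boundedness of the (sub)bilinear maximal function along ``non-flat'' smooth curves}, arXiv:1903.11002.

\bibitem{G1} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Grad. Texts in Math. 249, Springer, 2014.

\bibitem{G2} L. Grafakos, \emph{Modern Fourier Analysis}, 3rd ed., Grad. Texts in Math. 250, Springer, 2014.

\bibitem{GLZ} J. Guo, X. Li and G. Zhan, \emph{Boundedness of multilinear Hilbert transforms along moment curves}, arXiv:2609.07513.

\bibitem{HL23} B. Hu and V. Lie, \emph{On the curved trilinear Hilbert transform}, arXiv:2308.10706.

\bibitem{HL25} B. Hu and V. Lie, \emph{On the boundedness of the curved trilinear Hilbert transform and the curved $n$-linear maximal operator in the quasi-Banach regime}, arXiv:2511.07373.

\bibitem{KMPWW} D. Kosz, M. Mirek, S. Peluse, R. Wan and J. Wright, \emph{The multilinear circle method and a question of Bergelson}, preprint, 2024.

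\bibitem{Li08} X. Li, \emph{Uniform estimates for some paraproducts}, New York J. Math. 14 (2008), 145--192.

\bibitem{Li13} X. Li, \emph{Bilinear Hilbert transforms along curves, I: The monomial case}, Anal. PDE 6 (2013), 197--220.

\bibitem{LX} X. Li and L. Xiao, \emph{Uniform estimates for bilinear Hilbert transforms and bilinear maximal functions associated to polynomials}, Amer. J. Math. 138 (2016), 907--962.

\bibitem{Lie15} V. Lie, \emph{On the boundedness of the bilinear Hilbert transform along ``non-flat'' smooth curves}, Amer. J. Math. 137 (2015), 313--363.

\bibitem{Lie24} V. Lie, \emph{A unified approach to three themes in harmonic analysis (I \& II)}, Adv. Math. 437 (2024).

\bibitem{Pel} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. 168 (2019), 749--774.

\bibitem{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. 238 (2024), 865--903.

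\bibitem{SW} E. M. Stein and S. Wainger, \emph{Oscillatory integrals related to Carleson's theorem}, Math. Res. Lett. 8 (2001), 789--800.

\end{thebibliography}

\end{document}
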